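\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\Cq}{\mathbb{C}^{\times}_{q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\dw}{\mathsf{w}}
\newcommand{\qm}{\mathsf{QM}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\vrs}{\hat{\mathcal{O}}_{\mathrm{vir}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
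\DeclareMathOperator{\ev}{ev}

\title{On the preservation of vertex functions\\ of type $A$ quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinkins constructed an embedding of type $A$ Nakajima quiver varieties that moves a framing to the last vertex, and proved that it preserves quasimap vertex functions up to a shift of the K\"ahler parameters. We give a short proof of this theorem. We localize at the image of a torus fixed point, where two inequalities show that the fixed quasimaps to the two varieties are the same. One identity between polarizations then gives the shift.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the vertex functions \cite{O} of Nakajima varieties \cite{N1,N2} of type $A$. For $\dv,\dw\in\mathbb{Z}_{\geq 0}^{m}$, let $\M(\dv,\dw)$ be the Nakajima variety of the quiver $1\to 2\to\cdots\to m$ with dimension vector $\dv$, framing vector $\dw$, and stability parameter $\theta^{-}=-(1,\ldots,1)$. Its vertex function is a power series in $z_{1},\ldots,z_{m}$ which counts quasimaps from $\PP$ in equivariant $K$-theory. The main theorem of \cite{D} reduces all of these series to those of cotangent bundles of partial flag varieties. Our purpose is to simplify its proof.

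\subsection{Embedding of quiver varieties}\label{introemb}

Suppose that some vertex other than $m$ has a nonzero framing. Let $k+1$ be the largest such vertex, and put $n=m-k$. Define $\dv'$ and $\dw'$ by
\[
\dv'_{k+j}=\dv_{k+j}+j-1 \quad (1\leq j\leq n),\qquad
\dw'_{k+1}=\dw_{k+1}-1,\qquad
\dw'_{m}=\dw_{m}+n,
\]
with all other entries unchanged. Write $\M=\M(\dv,\dw)$ and $\M'=\M(\dv',\dw')$, and let $\bT$ and $\bT'$ be the tori acting on them. Motivated by an observation of Koroteev and Zeitlin on Bethe equations \cite{KZ}, Dinkins \cite{D} defined an embedding
\[
\Phi:\M\hookrightarrow\M'
\]
which is equivariant along an inclusion $\iota:\bT\hookrightarrow\bT'$. Botta and Rim\'anyi \cite{BR} found it independently for bow varieties, under the name D5 resolution. Section \ref{secemb} recalls $\Phi$ and proves the properties that we use.

\subsection{Vertex functions}

Let $V(z)$ and $V'(z)$ be the vertex functions of $\M$ and $\M'$. The following is the main theorem of \cite{D}.

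\begin{Theorem}[Theorem \ref{main}]\label{mainintro}
We have $\Phi^{*}V'(z)=V(\tilde z)$, where
\begin{equation}\label{shift}
\tilde z=(z_{1},\ldots,z_{k},\ q^{-1}z_{k+1},\ldots,q^{-1}z_{m-1},\ q^{n-1}z_{m}).
\end{equation}
\end{Theorem}

It is enough to compare $V(z)$ at a point $p\in\M^{\bT}$ with $V'(z)$ at $\Phi(p)$. The difficulty is that $\Phi(p)$ is fixed only by the subtorus $\iota(\bT)$, and need not be an isolated fixed point of it.

We know of two earlier proofs. In \cite{D}, Kirwan surjectivity is used to replace $\Phi(p)$ by a $\bT'$-fixed point. The localization series at that point has too many terms. One shows that the surplus terms vanish on $\iota(\bT)$, and matches the others by a case analysis of $q$-Pochhammer symbols indexed by pairs of boxes. Later, Botta and Dinkins \cite{BD} proved the corresponding theorem for bow varieties. As described in their introduction, they start from the fact that a rational curve joining two points of the image stays in the image, and they extend this fact to quasimaps compatibly with the obstruction theories.

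Our observation is that $\iota(\bT)$ still acts with \emph{distinct weights} on each tautological bundle at $\Phi(p)$. This suffices to localize at $\Phi(p)$ itself. The fixed quasimaps based there are reduced isolated points. Each is given by assigning integers to the basis vectors, with value zero on the framing, so that the integers weakly increase along the quiver maps. Every basis vector added by $\Phi$ lies on a path from the framing to the framing, so its integer is zero. The two localization sums therefore have the same index set.

That last statement, Lemma \ref{degrees}, is the torus fixed case of the principle of \cite{BD}. The gain is that this elementary case is all that is needed. We compare two sets of integer labelings and two characters, and we never compare the quasimap spaces or their obstruction theories. Bow varieties, $q$-Pochhammer symbols, vanishing arguments, and Kirwan surjectivity do not appear. We use no result of \cite{D} or \cite{BD}, only the foundational facts stated in sections \ref{secdef} and \ref{secloc}. We do not treat the other bow varieties covered by \cite{BD}.

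\section{Review of quiver varieties}

\subsection{Definition}\label{secdef}

Our conventions are those of \cite{D}. Take vector spaces $V_{i}$ and $W_{i}$ of dimensions $\dv_{i}$ and $\dw_{i}$. Fix a basis of each $W_{i}$, and call its elements \emph{framing vectors}. The torus $\bT$ has a coordinate $a_{e}$ scaling each framing vector $e$, and one further coordinate $\hbar$. Put
\[
\Rep=\bigoplus_{i}\Hom(V_{i},V_{i+1})\oplus\bigoplus_{i}\Hom(W_{i},V_{i}),
\qquad G=\prod_{i}GL(V_{i}).
\]
A point of the $G\times\bT$-module $T^{*}\Rep=\Rep\oplus\,\hbar^{-1}\Rep^{\vee}$ consists of maps
\[
X_{i}:V_{i}\to V_{i+1},\quad Y_{i}:V_{i+1}\to V_{i},\quad
I_{i}:W_{i}\to V_{i},\quad J_{i}:V_{i}\to W_{i}.
\]
It is \emph{stable} if the image of $I$ generates $\bigoplus_{i}V_{i}$ under $X$ and $Y$. The group $G$ acts freely on the stable solutions of the moment map equations
\[
\mu_{i}:=X_{i-1}Y_{i-1}-Y_{i}X_{i}+I_{i}J_{i}=0,
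\]
and the quotient is the smooth variety $\M$, see \cite{N2}.

\subsection{Torus fixed points}

If a subtorus of $\bT$ fixes $p\in\M$, it acts on the fibers $V_{i}$ of the tautological bundles at $p$. The maps $X$ and $I$ then preserve weights, while $Y$ and $J$ multiply them by $\hbar$. The next lemma is well known.

\begin{Lemma}\label{fixed}
Let $p\in\M^{\bT}$. Then $J=0$, and the nonzero vectors $Y^{s}X^{r}Ie$, for $r,s\geq 0$ and $e$ a framing vector, form a basis of $\bigoplus_{i}V_{i}$. The weights of each $V_{i}$ are distinct and of the form $a_{e}\hbar^{s}$ with $s\geq 0$.
\end{Lemma}

\begin{proof}
By stability, all weights have the stated form. Since $a_{e}\hbar^{s+1}$ is not a weight of any $W_{i}$, we get $J=0$. The moment map equations now say that $XY=YX$, so the vectors $Y^{s}X^{r}Ie$ span. For $e\in W_{i}$, such a vector lies in $V_{i+r-s}$ and has weight $a_{e}\hbar^{s}$. Its vertex and weight thus determine $e$, $r$, and $s$.
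\end{proof}

For each $e$, let $\lambda^{e}_{l}$ be the number of $s\geq 0$ with $Y^{s}X^{l-1}Ie\neq 0$. The partitions $\lambda^{e}$ determine $p$. This is the usual indexing of the finite set $\M^{\bT}$.

\section{The embedding}\label{secemb}

\subsection{Notations}\label{notation}

In this section and in section \ref{secproof}, we subtract $k$ from all vertex labels. So a framing is removed from vertex $1$, the last vertex is $n$, and $W_{j}=0$ for $1<j<n$. We regard the last framing as one more vertex, on which $G$ does not act:
\[
V_{n+1}=\hbar^{-1}W_{n},\qquad X_{n}=-J_{n},\qquad Y_{n}=I_{n}.
\]
Then $\mu_{j+1}=X_{j}Y_{j}-Y_{j+1}X_{j+1}$ for $1\leq j<n$. We do the same for $\M'$.

Write $W_{1}=\C e_{0}\oplus W'_{1}$, where $e_{0}$ is the first framing vector, and put $a=a_{e_{0}}$. For $1\leq j\leq n+1$, let $U_{j}$ be the $\bT$-module with basis $u_{j,1},\ldots,u_{j,j-1}$, where $u_{j,l}$ has weight $a\hbar^{l-j}$. As characters,
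\begin{equation}\label{U}
U_{1}=0,\qquad U_{j+1}-U_{j}=a\hbar^{-j}.
\end{equation}
Set $V'_{j}=V_{j}\oplus U_{j}$, and leave the spaces at vertices $i\leq 0$ unchanged. For $j=n+1$ this means $W'_{n}=W_{n}\oplus\hbar U_{n+1}$. So the $u_{n+1,l}$ are the new framing vectors, and in $W'_{n}$ they have weights $a\hbar^{l-n}$. The action of $\bT$ on the $W'_{i}$, together with $\hbar\mapsto\hbar$, defines $\iota:\bT\hookrightarrow\bT'$.

\subsection{Construction of the map}

Let $(X,Y,I,J)\in T^{*}\Rep$, and let $e_{0}^{*}$ be the coordinate on $W_{1}$ dual to $e_{0}$. For $1\leq j\leq n$, put
\[
A_{j}=X_{j-1}\cdots X_{1}I_{1}e_{0},\qquad
B_{j}=-e_{0}^{*}J_{1}Y_{1}\cdots Y_{j-1},\qquad
C_{j}=(B_{1}A_{1},\ldots,B_{j-1}A_{j-1}),
\]
and define $X'_{j}:V'_{j}\to V'_{j+1}$ and $Y'_{j}:V'_{j+1}\to V'_{j}$ by
\begin{equation}\label{Phi}
X'_{j}=\begin{pmatrix} X_{j}&0\\ B_{j}&C_{j}\\ 0&\mathbb{I}_{j-1}\end{pmatrix},
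\qquad
Y'_{j}=\begin{pmatrix} Y_{j}&0&A_{j}\\ 0&\mathbb{I}_{j-1}&0\end{pmatrix}.
\end{equation}
Let $I'_{1}$ and $J'_{1}$ be the components of $I_{1}$ and $J_{1}$ along $W'_{1}$, and keep all maps with index $i\leq 0$. We write $\Phi(X,Y,I,J)=(X',Y',I',J')$.

\begin{Remark}
This is the map of \cite[section 3.2]{D}. We have reversed the signs of $X'_{1},\ldots,X'_{n-1}$ and $J'_{n}$ printed there, so that the moment map equation holds at vertex $1$. Signs play no role in section \ref{secproof}.
\end{Remark}

\subsection{Induced map on quiver varieties}

\begin{Proposition}\label{emb}
The map $\Phi$ induces an injective $\iota$-equivariant morphism $\M\to\M'$, and the tautological bundle $V'_{j}$ pulls back to $V_{j}\oplus U_{j}$.
\end{Proposition}

\begin{proof}
\emph{Moment map.} For $1\leq j<n$,
\[
X'_{j}Y'_{j}=\begin{pmatrix} X_{j}Y_{j}&0&A_{j+1}\\ B_{j+1}&C_{j}&B_{j}A_{j}\\ 0&\mathbb{I}_{j-1}&0\end{pmatrix},
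\]
and $Y'_{j+1}X'_{j+1}$ is the same matrix with $Y_{j+1}X_{j+1}$ in the upper left corner. So $\mu'_{j+1}=\mu_{j+1}\oplus 0$. Also $Y'_{1}X'_{1}=Y_{1}X_{1}+A_{1}B_{1}$ and $I'_{1}J'_{1}=I_{1}J_{1}+A_{1}B_{1}$, so $\mu'_{1}=\mu_{1}$.

\emph{Stability.} The subspace generated by the image of $I'$ contains every $u_{j,l}=Y'_{j}\cdots Y'_{n}u_{n+1,l}$ with $j\leq n$, and hence also $I_{1}e_{0}=Y'_{1}u_{2,1}$. So it contains the image of $I$. On $\bigoplus_{i}V_{i}$, the maps $X',Y'$ agree with $X,Y$ modulo the $U_{j}$. Thus stable points go to stable points.

\emph{Equivariance.} Let $G\times\bT$ act on $T^{*}\Rep'$ through its action on the $V'_{i}$ and $W'_{i}$. The entries $A_{j}$, $B_{j}$, and $B_{l}A_{l}$ transform as elements of $a^{-1}V_{j}$, $a\hbar^{-j}V_{j}^{\vee}$, and $\hbar^{-l}$. These modules are precisely the blocks
\[
\hbar^{-1}\Hom(\C u_{j+1,j},V_{j}),\qquad
\Hom(V_{j},\C u_{j+1,1}),\qquad
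\Hom(\C u_{j,l},\C u_{j+1,1})
\]
that they occupy in (\ref{Phi}). The entries $1$ occupy $\Hom(\C u_{j,l},\C u_{j+1,l+1})$ and $\hbar^{-1}\Hom(\C u_{j+1,l},\C u_{j,l})$, which are trivial. So $\Phi$ is $G\times\bT$-equivariant, which gives the morphism and the claim about bundles.

\emph{Injectivity.} Suppose that $g\Phi(x)=\Phi(y)$ with $g\in G'$. The above formula for $u_{j,l}$ shows that $g$ fixes $U_{j}$ pointwise. It preserves $V_{j}$, which is the kernel of the last $j-1$ coordinates of $X'_{n}\cdots X'_{j}$. Hence $g\in G$ and $gx=y$.
\end{proof}

\section{Quasimaps}

Sections \ref{secloc} and \ref{secformula} apply to any $\dv$ and $\dw$, and in particular to $\M'$.

\subsection{Localization formula}\label{secloc}

A quasimap to $\M$ consists of bundles $\sV_{i}$ of rank $\dv_{i}$ on $\PP$, and maps $X,Y,I,J$ between them and the trivial bundles $W_{i}$, which satisfy the moment map equations and are generically stable. Its degree is $(\deg\sV_{i})_{i}$. Let $\qm$ be the moduli space of quasimaps that are stable at $\infty$, and let $\ev:\qm\to\M$ be evaluation there. The torus $\Cq$ acts on $\PP$ with tangent weight $q$ at $0$. The polarization is
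\begin{equation}\label{pol}
\sT^{1/2}=\sum_{i}\sV_{i}^{\vee}\sV_{i+1}+\sum_{i}W_{i}^{\vee}\sV_{i}-\sum_{i}\sV_{i}^{\vee}\sV_{i},
\end{equation}
where the first sum is over the edges of the quiver and the others are over its vertices. Put
\[
\sT=\sT^{1/2}+\hbar^{-1}(\sT^{1/2})^{\vee},
\qquad
\Trel=H^{*}(\PP,\sT)-\sT|_{\infty}.
\]

By \cite{CKM} and \cite[sections 4.3, 6.1, 7.2]{O}, the space $\qm$ has a $\bT\times\Cq$-equivariant perfect obstruction theory, whose virtual tangent class relative to $\M$ is $\Trel$. In each degree, the $\Cq$-fixed locus is proper over $\M$. The vertex function is
\[
V(z)=\sum_{\beta\in\mathbb{Z}^{m}}z^{\beta}\,\ev_{*}\bigl(\vrs|_{\qm^{\beta}}\bigr),
\qquad
\vrs=\mathcal{O}_{\mathrm{vir}}\otimes(\det\Trel)^{-1/2}\,q^{\frac12\deg\sT^{1/2}},
\]
where $\qm^{\beta}$ is the part of degree $\beta$ and square roots of weights are adjoined. This is the normalization of \cite[section 5.1]{D}, in which the series begins with $1$.

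The pushforward is defined by localization with respect to $\Cq$ alone. So each coefficient of $V(z)$ expands as a Laurent series in $q^{1/2}$ over the nonlocalized ring $K_{\bT}(\M)$, and it can be restricted to any subtorus and pulled back along equivariant maps. This is what gives $\Phi^{*}V'(z)$ a meaning.

Let $p\in\M$ be fixed by a subtorus $\bS\subset\bT$, and let $\qm_{p}=\ev^{-1}(p)$. We use two general properties of virtual structure sheaves.
\begin{enumerate}
\item \emph{Base change} \cite[section 2]{Qu}. Virtual pullbacks are functorial, and they commute with proper pushforwards and Gysin maps. Applied to the $\Cq$-fixed locus and the inclusion of $p$ in $\M$, this gives $V(z)|_{p}=\sum_{\beta}z^{\beta}\chi(\qm^{\beta}_{p},\vrs)$, where $\qm_{p}$ has virtual tangent class $\Trel$.
\item \emph{Virtual localization} \cite{GP}, \cite[section 3]{Qu}. If the $\bS\times\Cq$-fixed locus of $\qm_{p}$ consists of reduced isolated points $f$, then this sum equals
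\begin{equation}\label{loc}
V(z)|_{p}=\sum_{f}z^{\deg f}\,q^{\frac12\deg\sT^{1/2}|_{f}}\;\hat a\bigl(\Trel|_{f}\bigr),
\end{equation}
where $\hat a\bigl(\sum_{x}c_{x}x\bigr)=\prod_{x}(x^{1/2}-x^{-1/2})^{-c_{x}}$ and $x$ runs over weights.
\end{enumerate}
At a reduced isolated fixed point there are no fixed deformations, so $c_{1}\leq 0$ and $\hat a$ is defined. If $c_{1}<0$, then both the contribution of $f$ and $\hat a$ are zero.

\subsection{Explicit formula for vertex functions}\label{secformula}

\begin{Definition}
An $\bS$-fixed point $p$ is \emph{multiplicity free} if $\bS$ acts on each $V_{i}$ with distinct weights. Choose a weight basis of each $V_{i}$. Let $\Gamma(p)$ be the directed graph on these basis vectors and the framing vectors, with an arrow $u\to v$ whenever $v$ has a nonzero coefficient in the image of $u$ under one of $X,Y,I,J$. An integer valued function $d$ on the vertices of $\Gamma(p)$ is \emph{admissible} if
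\[
d(e)=0\ \text{ for all framing vectors } e,
\qquad
d(u)\leq d(v)\ \text{ for all arrows } u\to v.
\]
\end{Definition}

An admissible function defines a fixed quasimap $f_{d}\in\qm_{p}$. Its bundles are
\begin{equation}\label{fd}
\sV_{i}=\bigoplus_{u}\C u\otimes\mathcal{O}\bigl(d(u)[0]\bigr),
\end{equation}
where $u$ runs over the basis of $V_{i}$. Its maps are given by the matrices of $p$, through the inclusions $\mathcal{O}(d(u)[0])\subset\mathcal{O}(d(v)[0])$ for $u\to v$.

For $\bS=\bT$, the next proposition is the familiar description of fixed quasimaps by reverse plane partitions \cite{DS}, or by flags of subrepresentations \cite{O,L}. The usual argument needs only multiplicity freeness.

\begin{Proposition}\label{formula}
If $p$ is multiplicity free, the $\bS\times\Cq$-fixed locus of $\qm_{p}$ consists of the reduced isolated points $f_{d}$. Hence (\ref{loc}) holds, as a sum over the admissible functions on $\Gamma(p)$.
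\end{Proposition}

\begin{proof}
Let $F$ be a connected component of the fixed scheme. The universal quasimap on $\PP\times F$ is equivariant. Along $\infty\times F$ it is the constant representation $p$, with trivial action of $\Cq$.

Since $p$ is multiplicity free, $\bS$ splits $\sV_{i}$ into line bundles $\C u\otimes\mathscr{L}_{u}$, with $\mathscr{L}_{u}$ trivialized along $\infty\times F$. Let $d(u)$ be the degree of $\mathscr{L}_{u}$ on $\PP$, and put $d=0$ on framing vectors. Then $\mathscr{L}_{u}(-d(u)[0])$ is pulled back from $F$. So the trivialization extends uniquely, and therefore equivariantly, to an isomorphism $\mathscr{L}_{u}\cong\mathcal{O}(d(u)[0])$.

A matrix entry from $u$ to $v$ of a universal map is now a $\Cq$-invariant section of $\mathcal{O}((d(v)-d(u))[0])$. It is zero if $d(u)>d(v)$, and is constant along $\PP$ otherwise. In both cases it equals its value at $\infty$, which is the corresponding entry of $p$. So $d$ is admissible and the universal family is the constant family $f_{d}$. That is, $F$ is the reduced point $f_{d}$.
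\end{proof}

\subsection{Preservation of vertex functions}

We return to the embedding $\Phi:\M\to\M'$, with $\tilde z$ as in (\ref{shift}).

\begin{Theorem}[{\cite[Theorem 6]{D}}]\label{main}
In $K_{\bT\times\Cq}(\M)_{loc}[[z]]$, we have $\Phi^{*}V'(z)=V(\tilde z)$.
\end{Theorem}

The theorem is also stated in \cite{D} in terms of $\bT'$-fixed points. Let $p\in\M^{\bT}$, and let $\lambda=\lambda^{e_{0}}$ be its partition at the removed framing vector. Let $p^{\sharp}\in(\M')^{\bT'}$ have the one-part partition $(\lambda_{l}+n-l)$ at $u_{n+1,l}$ for $1\leq l\leq n$, and the same partitions as $p$ at the other framing vectors.

\begin{Corollary}[{\cite[Theorem 7]{D}}]\label{cor}
We have $\iota^{*}\bigl(V'(z)|_{p^{\sharp}}\bigr)=V(\tilde z)|_{p}$.
\end{Corollary}

After finitely many steps all framings are at the last vertex, and the variety is the cotangent bundle of a partial flag variety \cite[section 7]{N1}. So, up to a shift of $z$, every $V(z)|_{p}$ is a specialization of a vertex function of such a cotangent bundle.

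\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Setup}

We use the vertex labels of section \ref{notation}. A class in localized $K$-theory is determined by its restrictions to fixed points. So we fix $p\in\M^{\bT}$, put $p'=\Phi(p)$, and must show that
\[
V'(z)|_{p'}=V(\tilde z)|_{p}
\]
as $\bT\times\Cq$-characters. By Proposition \ref{emb}, the point $p'$ is fixed by $\iota(\bT)$, with tautological spaces $V_{j}\oplus U_{j}$. By Lemma \ref{fixed}, the weights of $V_{j}$ are distinct and involve nonnegative powers of $\hbar$. The weights $a\hbar^{-1},\ldots,a\hbar^{1-j}$ of $U_{j}$ are distinct and involve negative powers. So $p$ and $p'$ are both multiplicity free, and Proposition \ref{formula} applies to both.

\subsection{Comparison of degrees}

\begin{Lemma}\label{degrees}
The admissible functions on $\Gamma(p')$ are exactly the admissible functions on $\Gamma(p)$, with the vertex $e_{0}$ dropped and the value $0$ given to all $u_{j,l}$.
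\end{Lemma}

\begin{proof}
Since $J=0$, the blocks $B_{j}$ and $C_{j}$ of (\ref{Phi}) vanish. So $\Gamma(p')$ is obtained from $\Gamma(p)$ by deleting $e_{0}$ with its arrow $e_{0}\to A_{1}$, and adding the arrows
\[
u_{j+1,l}\to u_{j,l}\to u_{j+1,l+1}\quad(1\leq l<j\leq n),
\qquad
u_{j+1,j}\to A_{j}\quad(1\leq j\leq n).
\]
Here $A_{j}=X^{j-1}Ie_{0}$ is a basis vector or zero, and arrows to zero are omitted.

The first family imposes
\[
d(u_{j+1,l})\leq d(u_{j,l})\leq d(u_{j+1,l+1}).
\]
The $u_{n+1,l}$ are framing vectors. So by descending induction on $j$, these inequalities hold if and only if all $d(u_{j,l})$ are $0$. The second family then imposes $d(A_{j})\geq 0$. For $j=1$ this is the condition of the deleted arrow. For $j>1$ it follows from that condition and the arrows $A_{1}\to A_{2}\to\cdots\to A_{j}$.
\end{proof}

\subsection{Comparison of localization terms}

Let $f\in\qm_{p}$ and $f'\in\qm'_{p'}$ be fixed quasimaps that correspond under Lemma \ref{degrees}. By (\ref{fd}), their bundles satisfy $\sV'_{j}=\sV_{j}\oplus U_{j}$, where $U_{j}$ now denotes a trivial bundle. In particular, they have the same degree $\beta$.

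\begin{Lemma}\label{polarization}
There is a virtual $\bT$-module $E$, regarded as a trivial bundle, such that
\[
\sT'^{1/2}|_{f'}-\sT^{1/2}|_{f}=\sD-\hbar^{-1}\sD^{\vee}+E,
\qquad
\sD=\hbar^{-1}U_{n}^{\vee}\sV_{n}-\sum_{j=1}^{n-1}a^{-1}\hbar^{j-1}\sV_{j}.
\]
\end{Lemma}

\begin{proof}
In (\ref{pol}), replace $\sV_{j}$ by $\sV_{j}+U_{j}$, $W_{1}$ by $W_{1}-a$, and $W_{n}$ by $W_{n}+\hbar U_{n+1}$. By (\ref{U}), the new terms containing some $\sV_{j}$ add up to
\[
-a^{-1}\sV_{1}-\sum_{j=2}^{n}(U_{j}-U_{j-1})^{\vee}\sV_{j}+\hbar^{-1}U_{n+1}^{\vee}\sV_{n}=\sD,
\]
and those containing some $\sV_{j}^{\vee}$ add up to
\[
\sum_{j=1}^{n-1}(U_{j+1}-U_{j})\sV_{j}^{\vee}-U_{n}\sV_{n}^{\vee}=-\hbar^{-1}\sD^{\vee}.
\]
The remaining new terms involve only trivial bundles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The class $\sD-\hbar^{-1}\sD^{\vee}$ cancels against $\hbar^{-1}$ times its dual. So $\sT'|_{f'}-\sT|_{f}=E+\hbar^{-1}E^{\vee}$. The cohomology of a trivial bundle equals its fiber at $\infty$, and hence
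\[
\Trel'|_{f'}=\Trel|_{f}.
\]
Taking degrees in Lemma \ref{polarization} gives
\[
\tfrac12\deg\sT'^{1/2}|_{f'}-\tfrac12\deg\sT^{1/2}|_{f}
=\deg\sD=(n-1)\beta_{n}-\beta_{1}-\cdots-\beta_{n-1}.
\]
Thus the term of $f'$ in (\ref{loc}) is the term of $f$ with $z^{\beta}$ replaced by $q^{\deg\sD}z^{\beta}=\tilde z^{\beta}$. Summing over $f$ gives $V'(z)|_{p'}=V(\tilde z)|_{p}$.
\end{proof}

\subsection{Correspondence between torus fixed points}

\begin{proof}[Proof of Corollary \ref{cor}]
The basis and framing vectors with weights in $a\hbar^{\mathbb{Z}}$ span a direct summand of the representation $p'$. On this summand, multiply $X'$ and $J'$ by $t\in\C$. The moment map is linear in $(X',J')$, so it stays zero. The basis of the summand is the union over $1\leq l\leq n$ of the strings
\[
u_{n,l},\ \ldots,\ u_{l+1,l},\ A_{l},\ YA_{l},\ \ldots,\ Y^{\lambda_{l}-1}A_{l}.
\]
The $l$th string has length $\lambda_{l}+n-l$, and it is generated from $u_{n+1,l}$ by $I'$ and $Y'$ alone. So the representation is stable for all $t$, and at $t=0$ it is $p^{\sharp}$. This gives a map $\mathbb{A}^{1}\to(\M')^{\iota(\bT)}$ through $p'$ and $p^{\sharp}$. Since $K_{\bT}(\mathbb{A}^{1})=K_{\bT}(pt)$, we get $\iota^{*}(V'(z)|_{p^{\sharp}})=V'(z)|_{p'}$, and Theorem \ref{main} applies.
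\end{proof}

\begin{Example}
Let $\dv=\dw=(1,0)$, so that $\M$ is a point and $\M'=\M((1,1),(0,2))\cong T^{*}\PP$. The graph $\Gamma(p)$ is $e_{0}\to A_{1}$, and $\Gamma(p')$ has the arrows
\[
u_{3,1}\to u_{2,1}\to u_{3,2},\qquad u_{2,1}\to A_{1}.
\]
Both localization sums run over $d(A_{1})\geq 0$. In $\Gamma(p^{\sharp})$ the arrow $u_{2,1}\to u_{3,2}$ is missing, so the sum there runs over $0\leq d(u_{2,1})\leq d(A_{1})$. The terms with $d(u_{2,1})>0$ are the surplus terms whose vanishing is proved in \cite{D}. At $p'$ they never occur.
\end{Example}

\end{document}
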